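\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\rH{{\mathrm H}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cS{{\mathcal S}}
\newcommand\tG{{\widetilde\Gamma}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting polynomials with alternating monodromy]{Counting integer polynomials with alternating monodromy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11C08, 11R32, 11G50, 14H30}
\keywords{Monodromy group, decomposable polynomial, square discriminant, height, asymptotic formula}

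\begin{abstract}
The monodromy group of a polynomial $f$ is the Galois group of $f(x)-t$ over $\C(t)$. We solve the analogue of van der Waerden's counting problem for this group in all large degrees $n$. For odd $n$, the number of monic integer polynomials of height at most $H$ with monodromy group $A_n$ is asymptotic to $c_nH^{(n+3)/4}$. Thus they outnumber the decomposable polynomials exactly when $n$ is coprime to $6$. More generally, for every $k$ we find the order of magnitude of the number of indecomposable $f$ for which the discriminant of $f(x)-t$ has $k$ roots of odd multiplicity. We also count the polynomials having infinitely many rational shifts with Galois group $A_n$. In even degree, almost all of them come from a construction of Hilbert.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $f\in\Z[x]$ have degree $n$. Its \textit{monodromy group} $G_f\subseteq S_n$ is the Galois group of $f(x)-t$ over $\C(t)$. As Ritt \cite{Ritt} observed, $G_f$ is imprimitive if and only if $f$ is \textit{decomposable}, that is, $f=g\circ h$ with $\deg g,\deg h\ge2$.

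Van der Waerden \cite{Waerden} asked how many monic integer polynomials of degree $n$ and height at most $H$ have Galois group different from $S_n$. Bhargava \cite{Bhargava} proved that there are $O(H^{n-1})$ of them; see \cite{Enum} for an account of later progress. Among the irreducible exceptions, two kinds compete: those with imprimitive group, for which Widmer \cite{Widmer} gave the bound $O(H^{n/2+2})$, and those with square discriminant \cite{BBM}. Asymptotic formulas for proper transitive subgroups are rare. One was obtained recently for the quartic group $D_4$ in \cite{D4}.

The same two kinds compete for the monodromy group. Dubickas and Sha \cite{DS}, motivated by van der Waerden's problem, found the order of magnitude of the number of decomposable polynomials. In this paper we count the other kind, the polynomials with $G_f=A_n$.

The classical source of such polynomials is due to Hilbert \cite{Hilbert}. If $f'$ is a square, up to a factor of small degree, then so is the discriminant of $f(x)-t$. This construction underlies lower bounds for alternating fields and polynomials in \cite{BBM,LLT}. However, the discriminant also becomes a square when the critical values of $f$ coincide in pairs. Each way of mixing double critical points with such pairs gives a family of the same dimension as Hilbert's. So a dimension count does not tell us which family has the most integer points, and it gives an exponent about twice the true one. We show that Hilbert's family dominates.

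Our results have two limitations. They require $n\ge n_0$, where $n_0$ is an absolute constant which is effectively computable but very large. Also, they concern the family $f(x)-t$, and they do not improve the upper bounds for the number of $f$ whose own Galois group over $\Q$ is $A_n$.

\subsection{Set-up and approach}

The height $\rH(f)$ is the largest modulus of a coefficient of $f$. The constant term does not affect $G_f$. Following \cite{DS}, we therefore count \textit{origin-preserving} polynomials, those with $f(0)=0$. For an integer $H\ge2$, allowing a constant term multiplies each count by $2H+1$. We write $\int g$ for the origin-preserving antiderivative of $g$.

Up to a nonzero constant, the discriminant of $f(x)-t$ equals
$$
\prod_{f'(r)=0}(t-f(r)),
$$
where the roots $r$ are taken with multiplicity. Let $k(f)$ be the number of its roots of odd multiplicity. Then $k(f)\equiv n-1\pmod 2$, and
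\begin{equation}\label{eq:k0}
G_f\subseteq A_n \quad\text{if and only if}\quad k(f)=0.
\end{equation}

Let $w$ be a squarefree divisor of $f'$. We partition the roots of $w$ into \textit{blocks} according to the value of $f$. If $f'=u^2w$, then $k(f)$ is the number of blocks of odd size.

The main task is to show that blocks with more than one element are rare (Lemma~\ref{lem:main}). Large blocks are handled by a Wronskian argument of the kind used by Eisenbud and Harris \cite{EH}. A Galois orbit of small blocks is an algebraic point in a projective space of bounded dimension. As in Couveignes' work on number fields \cite{Couveignes}, we find small equations for this point, which place it on one of a few curves. On curves of large degree we use the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB}. On curves of small degree we make critical points collide, and deduce that the relevant families have small dimension.

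The constants implied by $O$, $\ll$ and $\asymp$ depend only on $n$. The letter $C$ denotes an absolute constant, not always the same.

\section{Main results}

Throughout this section $n\ge n_0$, and $k$ is an integer with $0\le k\le n-1$ and $k\equiv n-1\pmod 2$.

\subsection{The monic case}

Consider the monic origin-preserving $f\in\Z[x]$ of degree $n$ and height at most $H$. Let $\cA_n(H)$ be the set of those with $G_f=A_n$, let $\cN_n(H)$ be the set of those with $G_f\ne S_n$, and let $D_n(H)$ be the set of decomposable ones. By \eqref{eq:k0}, the set $\cA_n(H)$ is empty for even $n$.

\begin{theorem}\label{thm:alt}
For odd $n$ there is a constant $\kappa_{n,0}>0$ such that
$$
\#\cA_n(H)=\kappa_{n,0}H^{\frac{n-1}4}+O\big(H^{\frac{n-3}4}\log H\big).
$$
\end{theorem}

For composite $n$ with smallest prime divisor $\ell$, it is proved in \cite[Theorem~1]{DS} that $\#D_n(H)\asymp H^{n/\ell-1}$. We can now compare the two kinds of exceptions.

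\begin{theorem}\label{thm:vdw}
For even $n$ we have $\cN_n(H)=D_n(H)$. For odd $n$ we have
$$
\#\cN_n(H)=\#D_n(H)+\kappa_{n,0}H^{\frac{n-1}4}+O\big(H^{\frac{n-3}4}\log H\big).
$$
Hence, as $H\to\infty$, almost all polynomials in $\cN_n(H)$ are decomposable if $\gcd(n,6)>1$, and almost all have monodromy group $A_n$ if $\gcd(n,6)=1$.
\end{theorem}

The even case is immediate from the known list of primitive monodromy groups. The odd case comes from a more general count. Let $E_{n,k}(H)$ be the set of indecomposable monic origin-preserving $f\in\Z[x]$ of degree $n$ and height at most $H$ with $k(f)=k$.

\begin{theorem}\label{thm:monic}
If $5k<n-1$, then there is a constant $\kappa_{n,k}>0$ such that
\begin{equation}\label{eq:monic}
\#E_{n,k}(H)=\kappa_{n,k}H^{\frac{n-1-k}4}+O\big(H^{\frac{n-3-k}4}\log H\big).
\end{equation}
The same formula holds for the subset of those $f$ with $f'=u^2z$ for some $u,z\in\Z[x]$ with $\deg z=k$. In the remaining cases,
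$$
\#E_{n,k}(H)\asymp
\begin{cases}
H^k\log H&\text{if }5k=n-1,\\
H^k&\text{if }5k>n-1.
\end{cases}
$$
\end{theorem}

\subsection{The non-monic case}

Define $\cA_n^*(H)$ and $E_{n,k}^*(H)$ as above, with no condition on the leading coefficient or on the content.

\begin{theorem}\label{thm:nonmonic}
If $5k<n-3$, then there is a constant $\kappa^*_{n,k}>0$ such that
\begin{equation}\label{eq:nonmonic}
\#E^*_{n,k}(H)=\kappa^*_{n,k}H^{\frac{n+1-k}4}+O\big(H^{\frac{n-1-k}4}\log H\big).
\end{equation}
The same formula holds for the subset of those $f$ with $f'=u^2z$ and $\deg z=k$. For $k=0$ it also holds for $\cA_n^*(H)$. In the remaining cases,
$$
\#E^*_{n,k}(H)\asymp
\begin{cases}
H^{k+1}\log H&\text{if }5k=n-3,\\
H^{k+1}&\text{if }5k>n-3.
\end{cases}
$$
\end{theorem}

This has a consequence for Galois groups over $\Q$. Let $\cS_n^*(H)$ be the set of origin-preserving $f\in\Z[x]$ of degree $n$ and height at most $H$ such that $f(x)-t$ has Galois group $A_n$ over $\Q$ for infinitely many $t\in\Q$.

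\begin{theorem}\label{thm:shifts}
As $H\to\infty$, we have
$$
\#\cS_n^*(H)\sim
\begin{cases}
\kappa^*_{n,1}H^{\frac n4}&\text{if $n$ is even},\\
\kappa^*_{n,0}H^{\frac{n+1}4}&\text{if $n$ is an odd square}.
\end{cases}
$$
For all other odd $n$ we have $\#\cS_n^*(H)\asymp H^{\frac{n-1}4}$.
\end{theorem}

For even $n$, the proof shows that for almost all $f\in\cS_n^*(H)$ the derivative $f'$ is a linear polynomial times a square. This is the shape that Hilbert used to realize $A_n$ over $\Q$.

We collect some preliminaries in Section~\ref{sec:pre} and prove the main estimate in Section~\ref{sec:equal}. The theorems are proved in Sections~\ref{sec:monic} and~\ref{sec:nonmonic}. From now on we assume that $n>1000$.

\section{Preliminaries}\label{sec:pre}

\subsection{Some basic results}

For polynomials of degree at most $n$, Gelfond's inequality \cite[Section~1.6]{BG} gives
\begin{equation}\label{eq:gelfond}
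\rH(gh)\asymp\rH(g)\rH(h).
\end{equation}
Clearly, $\rH(f)\asymp\rH(f')$ if $f(0)=0$. An integer polynomial is called \textit{primitive} if it has content $1$ and positive leading coefficient.

We identify $\PP^N$ with the set of nonzero polynomials of degree at most $N$ up to scalars. A polynomial of degree less than $N$ is regarded as having a root at $\infty$. The absolute multiplicative Weil height on $\PP^N$ is denoted by $\rH_{\rm W}$. Suppose that a primitive $w$ is proportional to the product of the $d$ conjugates of a monic polynomial $P$ with algebraic coefficients. Then Gauss's lemma and \eqref{eq:gelfond} give
\begin{equation}\label{eq:weil}
\rH_{\rm W}(P)^d\asymp\rH(w).
\end{equation}

All constructible sets in which we count points are defined by formulas over $\C$ of length $O(1)$, with arbitrary parameters. By quantifier elimination and B\'ezout's theorem, their closures have $O(1)$ components, each of degree $O(1)$. So the next lemma applies to them uniformly in the parameters.

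\begin{lemma}\label{lem:trivial}
Let $X\subseteq\PP^N$, $N\le n$, be a closed set defined over $\Q$, of dimension at most $s$, with $O(1)$ components of degree $O(1)$. Then $X$ has $O(T^{s+1})$ rational points of height at most $T$. For every prime $p$, its rational points have $O(p^s)$ distinct reductions modulo $p$.
\end{lemma}

\begin{proof}
An affine variety of dimension $j$ and degree $O(1)$ has $O(|S|^j)$ points with coordinates in a finite set $S$. This follows by induction, slicing with hyperplanes on which a coordinate is constant. For the first claim, apply this to the cone over $X$. For the second, apply it over $\F_p$ to the fibre of the flat closure of each $\Q$-component of $X$ in $\PP^N_\Z$. That fibre has the same dimension and degree as the component.
\end{proof}

\subsection{Monodromy of polynomials}

For $f\in\Z[x]$, decomposability over $\C$ implies decomposability over $\Q$ \cite{FM}. It then implies decomposability over $\Z$. Indeed, we may take $h$ primitive with $h(0)=0$; then $h$ is non-constant modulo every prime, which forces $g\in\Z[x]$.

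We use the following consequence of M\"uller's classification \cite{Muller}.

\begin{lemma}\label{lem:muller}
Let $f\in\C[x]$ be indecomposable of degree $n>31$. Then either $G_f\in\{A_n,S_n\}$, or $n$ is prime and $f$ is obtained from $x^n$ or from the $n$th Chebyshev polynomial by composing on both sides with linear polynomials.
\end{lemma}

The origin-preserving polynomials of the second kind form a set of dimension at most $3$. So $O(H^3)$ of them have integer coefficients and height at most $H$, which is negligible in all our results.

We call $f$ \textit{doubly transitive} if $(f(x)-f(x'))/(x-x')$ is irreducible in $\C[x,x']$. This holds whenever $G_f\supseteq A_n$.

\begin{lemma}\label{lem:generic}
Let $2a+k=n-1$. Let $u$ and $z$ be polynomials of degrees at most $a$ and $k$. There is a nonzero bihomogeneous polynomial $\Theta(u,z)$ in their coefficients with the following property. If $\Theta(u,z)\ne0$, then $uz$ is squarefree of degree $a+k$, and $f=\int u^2z$ is indecomposable with $k(f)=k$.
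\end{lemma}

\begin{proof}
Take $u$ and $z$ monic, with their roots as variables. For two of these roots $r,r'$, the difference $f(r)-f(r')$ is not identically zero: it is nonzero when all the roots are real and distinct and $r,r'$ are adjacent. So we can choose $\Theta$ such that $\Theta\ne0$ forces $uz$ to have $a+k$ distinct roots with distinct values of $f$. Then $k(f)=k$.

Suppose that $f=g\circ h$ with $g,h$ nonlinear, and let $\gamma$ be a root of $g'$. All points of $h^{-1}(\gamma)$ are critical points of $f$ with the same value, so there is only one of them. The local degree of $f$ there is at least $4$. This is impossible, since the roots of $f'$ are at most double.
\end{proof}

\section{Polynomials with equal critical values}\label{sec:equal}

In this section $f'=yw$, where the nonzero polynomial $y$ is fixed and $w$ varies. All bounds are uniform in $y$.

\subsection{Large blocks}

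\begin{lemma}\label{lem:large}
Let $y\in\C[x]$. Consider the monic squarefree $w$ of degree $n-1-\deg y$ which have at most $d$ blocks with respect to $f=\int yw$. They form a set of dimension at most $d+\sqrt n+1$.
\end{lemma}

\begin{proof}
Use the roots $r_i$ of $w$ as coordinates, and fix their partition into blocks. We bound the tangent spaces of the scheme given by the equations $f(r_i)=f(r_j)$, for $r_i,r_j$ in the same block.

A tangent vector determines, and is determined by, the variation $\dot w$ of $w$. Put $\phi=\int y\dot w$, so that $\deg\phi\le n-1$. Since $f'(r_i)=0$, the variation of $f(r_i)$ is $\phi(r_i)$. Hence $\phi$ is constant on each block. The $\phi$ which vanish at all the $r_i$ therefore form a subspace of codimension at most $d$. Let $s$ be its dimension, and assume that $s\ge1$.

The Wronskian of a basis of this subspace is nonzero, of degree at most $s(n-s)$. If $o_1<\dots<o_s$ are the orders of vanishing attained in the subspace at a point, then the Wronskian has order $\sum(o_i-i+1)$ there. Suppose that $y$ has order $\mu\ge0$ at the point. If the point is a root of $w$, then $o_1\ge\mu+1$, and the sum is at least $s(\mu+1)$. Otherwise $o_i\ge\mu+i-1$ for $i\ge2$, and the sum is at least $(s-1)\mu$. Summing over the roots of $yw$, we get
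$$
(s-1)(n-1)\le s(n-s).
$$
Thus $s^2-s\le n-1$, and so $s\le\sqrt n+1$.
\end{proof}

\subsection{Small blocks on a fixed curve}

We regard a block of size $b$ as the point of $\PP^b$ given by the polynomial with those roots.

Let $2\le b<500$. Let $\Gamma\subset\PP^b$ be a reduced complex curve of degree $e$. Denote its components by $\Gamma_1,\dots,\Gamma_c$ and its normalization by $\tG$. We assume that
\begin{equation}\label{eq:hyp}
\begin{minipage}{0.82\textwidth}
a general point of each $\Gamma_j$ is a squarefree polynomial of degree $b$, and the points of $\Gamma_j$ have no common root.
\end{minipage}
\end{equation}
Let $c\mid d$, and let $y\in\C[x]$ have degree $n-1-bd$. For an effective divisor $D=P_1+\dots+P_d$ on $\tG$, put
$$
w_D=P_1\cdots P_d,\qquad f_D=\textstyle\int yw_D .
$$
Both are nonzero and defined up to a scalar. Let $X^\circ$ be the set of those $D$, with $d/c$ points on each component, for which $w_D$ is squarefree of degree $bd$, the polynomial $f_D$ is doubly transitive, and $f_D$ is constant on the roots of each $P_i$.

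\begin{lemma}\label{lem:dim}
Suppose that $X^\circ$ is non-empty, and let $s$ be its dimension.
\begin{enumerate}
\item[(i)] If $e=1$, then $s=0$.
\item[(ii)] If $c=1$ and $e\ge2$, then $s\le bd/(b+1)+2$.
\item[(iii)] If $b=e=2$, then $s\le 2d/5+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subseteq\Sym^d\tG$ be an $s$-dimensional component of the closure of $X^\circ$, and fix $D^\circ\in X\cap X^\circ$. Let $E$ be the normalization of the closure of the curve of triples $(P,x,x')$, where $P\in\tG$ is squarefree and $x\ne x'$ are roots of $P$. For $D\in X$, consider the rational function
$$
g_D=f_D(x)-f_D(x')
$$
on $E$. For $D\in X^\circ$ it has a zero of order at least $2$ at every triple $(P,x,x')$ with $P$ in the support of $D$. Indeed, $x$ and $x'$ are then critical points of $f_D$ with the same value.

For a general $x\in\C$ we have $y(x)\ne0$, and the hyperplane $\{P:P(x)=0\}$ meets $\Gamma$ transversally in $e$ smooth points, all squarefree of degree $b$. Let $\Sigma\subset\PP^1$ be a finite set containing $\infty$ and all other exceptions.

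Call two points of $\PP^1$ \textit{adjacent} if they are roots of the same $P\in\Gamma$. By \eqref{eq:hyp}, each point is adjacent to finitely many others. So we can choose $x_0$ such that the set $\mathcal O$ of points reached from $x_0$ by chains of adjacent points avoids $\Sigma$.

For $D\in X$, let $m(P)$ be the multiplicity of $P$ in $D$. For $x\in\mathcal O$, put
$$
\mu(x)=\ord_xf_D'=\sum_{P(x)=0}m(P).
$$
Let $x\ne x'$ in $\mathcal O$ be roots of $P$. By transversality, both $x$ and $x'$ are local coordinates on $E$ at $(P,x,x')$. Now $D$ is a limit of divisors in $X^\circ$, each having $m(P)$ distinct points near $P$. By Hurwitz's theorem, $g_D$ has order at least $2m(P)$ at this triple. Since $dg_D=f_D'(x)\,dx-f_D'(x')\,dx'$, we obtain
\begin{equation}\label{eq:spread}
\mu(x')\ge\min\{\mu(x),\,2m(P)-1\}.
\end{equation}

\smallskip
\textit{Proof of} (ii). The divisor $\{D:D\ge P\}\cong\Sym^{d-1}\tG$ is ample on $\Sym^d\tG$; see \cite[Section~VII.2]{ACGH}. By induction, for every effective $D_0$ of degree at most $s$ there is $D\in X$ with $D\ge D_0$.

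Put $t=\lfloor s/2\rfloor$. Take two distinct points $P,Q\in\Gamma$ with the root $x_0$, and choose $D\ge tP+tQ$. Then $\mu(x_0)\ge2t$. By \eqref{eq:spread}, we have $\mu\ge2t-1$ at all the roots of $P$ and $Q$, and there are at least $b+1$ such roots. Hence $(b+1)(2t-1)\le\deg w_D\le bd$, which gives (ii).

\smallskip
\textit{A degree inequality.} Now let $e\le2$. Let $B\to X$ be a non-constant map from a smooth irreducible projective curve whose image contains $D^\circ$. Let $\cD\subset B\times\tG$ be the corresponding family of divisors, and put $\gamma_j=\cD\cdot(B\times\{P\})$ for $P$ on the $j$th component. The $\gamma_j$ are non-negative and not all zero.

Let $\cL$ be the pull-back of $\mathcal O(1)$ to $B$ under $D\mapsto w_D$. For general $x$, the section $w_D(x)$ of $\cL$ vanishes when $D$ contains one of the $e$ points $P$ with $P(x)=0$. Counting with multiplicities, we get
$$
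\deg\cL=\sum_i\gamma_i\deg\Gamma_i .
$$

Let $E'$ be a component of $E$ above $\Gamma_j$. The coefficients of $f_D$ are linear in those of $w_D$. So $g_D$ defines a regular section $g$ of $\cL\boxtimes\mathcal M$ on $B\times E'$, where $\mathcal M$ allows for the poles at $x=\infty$ and $x'=\infty$.

The image of $E'$ in the $(x,x')$-plane is a curve, different from the diagonal, of degree at most $e(b-1)<n-1$ over the $x$-line. As $f_{D^\circ}$ is doubly transitive, $g_{D^\circ}$ does not vanish identically on $E'$. In particular, $g\ne0$.

Let $\cD'$ be the pull-back of $\cD$ to $B\times E'$, with the components of the form $B\times\{{\rm point}\}$ removed. For a general point of $B$, the divisor $D$ lies in $X^\circ$ and its moving points avoid the branch locus of $E'\to\tG$. So $\cD'$ is reduced, and $\operatorname{div}(g)-2\cD'$ is effective. Intersecting with $B\times\{{\rm point}\}$ gives
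\begin{equation}\label{eq:degree}
2\gamma_j\le\sum_i\gamma_i\deg\Gamma_i .
\end{equation}
If equality holds, then every component of $\operatorname{div}(g)-2\cD'$ has the form $B\times\{{\rm point}\}$.

\smallskip
\textit{Proof of} (i). If $s>0$, then such a curve $B$ exists. For $e=1$, inequality \eqref{eq:degree} reads $2\gamma_1\le\gamma_1$, a contradiction.

\smallskip
\textit{Proof of} (iii). Here $\Gamma$ is a conic or a pair of lines. In both cases \eqref{eq:degree} forces equality for every $j$.

Enlarge $\Sigma$ by the $x$-coordinates of the finitely many zeros of $g_{D^\circ}$, and choose $x_0$ accordingly. Every $D\in X$ can be joined to $D^\circ$ by a curve $B$. A component $B\times\{{\rm point}\}$ of $\operatorname{div}(g)$, or of the pull-back of $\cD$, with $x$ and $x'$ finite lies over a zero of $g_{D^\circ}$. Hence, for every $D\in X$, the order of $g_D$ at a triple $(P,x,x')$ with $x,x'\in\mathcal O$ is \textit{exactly} $2m(P)$. Looking at $dg_D$ again, we find that
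\begin{equation}\label{eq:exact}
2m(P)-1\ge\min\{\mu(x),\mu(x')\}\qquad\text{if }m(P)\ge1.
\end{equation}

Each $x\in\mathcal O$ is a root of exactly two points of $\Gamma$. So $\mathcal O$ is a chain $(x_i)_{i\in\Z}$, possibly periodic, where $x_i$ and $x_{i+1}$ are the roots of a point $Q_i\in\Gamma$. Put $m_i=m(Q_i)$, so that $\mu(x_i)=m_{i-1}+m_i$. Then \eqref{eq:spread} and \eqref{eq:exact} become
\begin{gather}
m_{i\pm1}\ge\min\{m_{i\mp1},\,m_i-1\},\label{eq:chain1}\\
m_i>\min\{m_{i-1},m_{i+1}\}\qquad\text{if }m_i\ge1.\label{eq:chain2}
\end{gather}

Put $t=\lfloor s/2\rfloor$. We claim that some $D\in X$ has $m_0,m_1\ge t$. For a conic this was shown in the proof of (ii).

For a pair of lines we have $X\subseteq\PP^{d/2}\times\PP^{d/2}$, and $Q_0,Q_1$ lie on different lines. Apply (i) to one line, absorbing the contribution of the other line into $y$. This shows that both projections of $X$ are generically finite onto their images. So the two hyperplane classes $\eta_1,\eta_2$ are nef and big on $X$. The Khovanskii--Teissier inequality \cite[Theorem~1.6.1]{Laz} gives $\eta_1^t\eta_2^{s-t}\cdot X>0$. Thus $X$ meets every product of two linear subspaces of codimension $t$, and the claim follows.

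We may assume that $t\ge3$. By \eqref{eq:chain1}, we have $m_{-1},m_2\ge t-1$ and $m_3\ge t-2$. If $Q_{-1},\dots,Q_3$ were not distinct, then the chain would be periodic with all $m_i\ge1$. The smallest $m_i$ would then violate \eqref{eq:chain2}. So these five points are distinct, and $5t-4\le d$. This proves (iii).
\end{proof}

\subsection{Galois orbits of small blocks}

Let $2\le b<500$ and $bd<n$. We say that a primitive squarefree $w\in\Z[x]$ has \textit{type $(b,d)$} if it is proportional to the product of the $d$ distinct conjugates of a monic $P\in\overline\Q[x]$ of degree $b$. Put
$$
\lambda_2=\frac49,\qquad\lambda_b=\frac b{b+1}\quad(b\ge3).
$$

\begin{lemma}\label{lem:orbit}
Let $T\ge1$.
\begin{enumerate}
\item[(i)] There are $O(T^{d+C\sqrt n})$ polynomials $w$ of type $(b,d)$ and height at most $T$.
\item[(ii)] Fix $y\in\Z[x]$ of degree $n-1-bd$. For only $O(T^{\lambda_bd+C\sqrt n})$ of these $w$ is the polynomial $\int yw$ doubly transitive and constant on the roots of $P$.
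\end{enumerate}
\end{lemma}

\begin{proof}
If $d<100$, then the trivial bound $O(T^{bd+1})$ suffices. So let $d\ge100$, and let $T$ be large.

\smallskip
\textit{Step 1: few curves contain all the points $P$.} Let $\xi_1,\dots,\xi_b$ be the non-leading coefficients of $P$. After one of $O(1)$ unimodular changes of coordinates, we may assume that $\xi_1$ generates the field $\Q(\xi_1,\dots,\xi_b)$, which has degree $d$.

Put $q=\lceil\sqrt{2d}\rceil$. For each $j\ge2$, we apply the relative form of Siegel's lemma \cite[Theorem~2.9.19]{BG}, together with \eqref{eq:weil}. It gives a nonzero $F_j\in\Z[X_1,X_j]$, of degree less than $q$ in each variable, such that
$$
F_j(\xi_1,\xi_j)=0,\qquad\rH(F_j)\ll\rH_{\rm W}(P)^{2qd/(q^2-d)}\ll T^{4/q}.
$$
As $q\le d$, the polynomial $F_j(\xi_1,X_j)$ is nonzero. After replacing $F_j$ by a suitable derivative in $X_j$, we may assume that
$$
J(P)=\prod_{j\ge2}\frac{\partial F_j}{\partial X_j}(\xi_1,\xi_j)\ne0.
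$$
So $P$ is a smooth point of a $\Q$-irreducible curve $\Gamma\subset\PP^b$ of degree $e=O(1)$, whose affine part is a component of $F_2=\dots=F_b=0$. The number of choices for $F_2,\dots,F_b$ and $\Gamma$ is
$$
O(T^{4q(b-1)})=O(T^{C\sqrt n}).
$$

Fix one choice. Then $w$ lies in the image of $\Gamma^d$ in $\PP^{bd}$, which has dimension at most $d$. So Lemma~\ref{lem:trivial} gives (i).

Let $c$ be the number of geometric components of $\Gamma$. The Galois group permutes them transitively, and each contains $d/c$ conjugates of $P$. Let $s\le d$ be the dimension of the Zariski closure of the set of complex $w$ of degree $bd$ which satisfy the following conditions: $w$ is a squarefree product of $d$ points of $\Gamma$, with $d/c$ on each component, and $\int yw$ is doubly transitive and constant on the roots of each of these points. This closure is defined over $\Q$, and it contains every $w$ counted in (ii). By Lemma~\ref{lem:trivial}, there are $O(T^{s+1})$ such $w$.

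\smallskip
\textit{Step 2: there are $O(T^{2s/e+1})$ such $w$.} The leading coefficient of $w$, the discriminant of $w$ and the norm of $J(P)$ are nonzero rational numbers of height $T^{O(1)}$. So, among the first $O(1)$ primes exceeding $T^{2/e+1/n}$, there is a prime $p$ at which all three are units. We count the $w$ for each of these primes $p\asymp T^{2/e+1/n}$ separately.

Fix an embedding $\overline\Q\subset\overline\Q_p$. The conjugates of $P$ are integral and unramified at $p$. The reduction of $w$ modulo $p$ determines their reductions up to $O(1)$ choices. By Lemma~\ref{lem:trivial}, we can thus divide the $w$ into $O(p^s)$ classes, in each of which the $d$ reductions are fixed. It suffices to show that each class has $O(1)$ elements.

Suppose that a class contains $M$ polynomials. They give $Md$ distinct smooth points of $\Gamma$, with $Md/c$ on each component. These points impose independent conditions on forms of some degree
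$$
\Delta\le Md/e+O(1),
$$
where the implied constant does not depend on $M$. To see this, apply the Riemann--Roch theorem on each component of $\tG$. It gives a section of $\mathcal O(\Delta)$ vanishing on the conductor and at all the points but any prescribed one. Such a section is the restriction of a form. Here we use that the genus, conductor and regularity of $\Gamma$ are bounded in terms of its degree.

Hence there are $Md$ monomials in $X_1,\dots,X_b$, of degree at most $\Delta$, whose values at our points form a matrix with nonzero determinant $\delta$. The Galois group permutes the rows, so $\delta^2\in\Q$.

The rows fall into $d$ groups, each consisting of $M$ points congruent modulo $p$. As $J$ is a unit at these points, Hensel's lemma expresses every monomial on a given group as a power series, with $p$-adically integral coefficients, in the variable $X_1-\xi$. Here $\xi$ is the first coordinate of one point of the group. So every $M\times M$ minor taken from one group is divisible by the Vandermonde determinant of the values of $X_1$, and hence by $p^{M(M-1)/2}$. The Laplace expansion gives
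$$
|\delta|_p\le p^{-dM(M-1)/2}.
$$
By \eqref{eq:weil}, the product of $|\delta|_v$ over the other places $v$ of $\Q$ is $O_{n,M}(T^{M\Delta})$. The product formula now gives
$$
p\ll_{n,M}T^{2/e+O(1/M)}.
$$
This is false if $M$ is a sufficiently large constant and $T$ is large. So the number of $w$ is $O(p^s)=O(T^{2s/e+1})$.

\smallskip
\textit{Step 3: conclusion.} By the first two steps, it is enough to prove that
\begin{equation}\label{eq:goal}
s\min\{1,2/e\}\le\lambda_bd+5.
\end{equation}
Since $s\le d$, this is clear for $e\ge5$. It is also clear when $b\ge3$ and $e\ge3$.

So let $e\le4$. Each component of $\Gamma$ then contains at least two conjugates of $P$, which are squarefree and coprime. Hence \eqref{eq:hyp} holds, and Lemma~\ref{lem:dim} applies.

If $c\ge2$, we can also fix the $d-d/c$ points on all components but one, absorb them into $y$, and apply the lemma to the last component. This gives $s\le d-d/c$ when the components are lines. It gives $s\le d/2+d/3+2$ when $b=2$ and $\Gamma$ is a pair of conics. We now go through the remaining cases.
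\begin{itemize}
\item If $e=1$, then $s=0$.
\item If $e=2$ and $b\ge3$, then $s\le bd/(b+1)+2$ for a conic and $s\le d/2$ for two lines.
\item If $e=2$ and $b=2$, then $s\le2d/5+5$.
\item If $e=3$ and $b=2$, then $s\le2d/3+2$, so $2s/e\le4d/9+2$.
\item If $e=4$ and $b=2$, then $s\le5d/6+2$, so $2s/e\le5d/12+1$.
\end{itemize}
In every case \eqref{eq:goal} holds.
\end{proof}

\subsection{The main estimate}

For $0\le k\le n-1$, put
$$
R=\max\Big\{k,\frac{n-k}4\Big\}\ge\frac n5 .
$$

\begin{lemma}\label{lem:main}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$. Let $y\in\Z[x]$ be nonzero, and let $W\ge1$. Consider the primitive squarefree $w$ of degree $n-1-\deg y$ and height at most $W$ such that
\begin{itemize}
\item $f=\int yw$ is doubly transitive;
\item every block of $w$ has at least two elements;
\item the number of blocks of $w$ of odd size is between $k-\deg y$ and $k$.
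\end{itemize}
The number of such $w$ is $O(W^{R-2})$.
\end{lemma}

\begin{proof}
The Galois group of $\Q$ permutes the blocks. So we can factor $w=w_0w_1\cdots w_r$ into primitive polynomials as follows. The factor $w_0$ collects all blocks of size at least $500$. For $i\ge1$, the factor $w_i$ corresponds to one orbit of smaller blocks, and has some type $(b_i,d_i)$.

Put $\nu_i=\deg w_i$. Fix the types, and fix dyadic ranges $\rH(w_i)\asymp T_i\ge1$. By \eqref{eq:gelfond}, we have $\prod T_i\ll W$. There are $O(W)$ choices for these data.

For each factor we have two bounds. The number of all possible $w_i$ is $O(T_i^{\alpha_i+C\sqrt n})$. Once all the other factors are known, we can absorb them into $y$, and the number of possible $w_i$ is $O(T_i^{\beta_i+C\sqrt n})$. By Lemmas~\ref{lem:trivial}, \ref{lem:large} and~\ref{lem:orbit}, we may take
$$
\begin{array}{lll}
\alpha_0=\nu_0,&\beta_0=n/500\le R/100,&\\[2pt]
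\alpha_i=\nu_i/2,&\beta_i=2\nu_i/9&\text{if $b_i$ is even},\\[2pt]
\alpha_i=d_i,&\beta_i=\lambda_{b_i}d_i&\text{if $b_i$ is odd}.
\end{array}
$$
In the middle line we used $d_i=\nu_i/b_i$ and $\lambda_{b_i}/b_i\le2/9$.

Any one factor may be chosen last, and so counted with $\beta_i$ in place of $\alpha_i$. Take a weighted geometric mean of the resulting bounds and of the bound which uses only the $\alpha_i$. For any $\theta_i\ge0$ with $\sum\theta_i\le1$, we find that the number of $w$ is
$$
\ll\prod_iT_i^{(1-\theta_i)\alpha_i+\theta_i\beta_i+C\sqrt n}.
$$
We will choose the $\theta_i$ so that
\begin{equation}\label{eq:weights}
(1-\theta_i)\alpha_i+\theta_i\beta_i\le0.99R\quad\text{for all }i.
\end{equation}
This suffices, since $0.99R+C\sqrt n+1\le R-2$ for large $n$. Call $i$ \textit{heavy} if $\alpha_i>0.99R$, and put $\theta_i=0$ for all other $i$.

The numbers $d_i$ with $b_i$ odd have sum at most $k\le R$. So at most one such $i$ is heavy. For it we have $b_i\le5$, because $b_id_i<n\le5R$. Hence $\beta_i\le5d_i/6$, and $\theta_i=0.06$ gives \eqref{eq:weights}.

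The factors with $b_i$ odd have total degree at least $k-\deg y-n/500$. So the numbers $x_i=\nu_i/R$, taken over $i=0$ and the $i$ with $b_i$ even, have sum at most
$$
\frac{n-k+n/500}R\le4.01.
$$
If $0$ is heavy, then $\theta_0=1-0.98/x_0$ gives \eqref{eq:weights}. If $b_i$ is even and $i$ is heavy, then $x_i>1.98$, and $\theta_i=1.8-3.564/x_i$ gives \eqref{eq:weights}. We bound the sum of these weights in three cases.
\begin{itemize}
\item If only one of these indices is heavy, then its weight is at most $1.8-3.564/4.01<0.92$ or at most $1-0.98/4.01<0.76$.
\item If two indices with even $b_i$ are heavy, then no other is. Both have $x_i\le2.03$, and their weights have sum less than $0.09$.
\item If $0$ and one index with even $b_i$ are heavy, then by the Cauchy--Schwarz inequality their weights have sum at most
$$
2.8-\big(\sqrt{3.564}+\sqrt{0.98}\big)^2/4.01<0.74 .
$$
\end{itemize}
Thus $\sum\theta_i<0.92+0.06<1$, as required.
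\end{proof}

\section{Proofs for the monic case}\label{sec:monic}

Put $a=(n-1-k)/2$, and let $L$ be the least common multiple of $1,\dots,n$. For $g\in\Z[x]$ of degree $n-1$, the condition $\int g\in\Z[x]$ depends only on $g$ modulo $L$.

\subsection{Proof of Theorem \ref{thm:monic}}

By Lemma~\ref{lem:muller}, we may restrict the count to doubly transitive $f$. Write
\begin{equation}\label{eq:factor}
f'=u^2zw,
\end{equation}
where $u$ and $w$ are primitive, $z\in\Z[x]$, the product $zw$ is squarefree, and the roots of $z$ are exactly those roots of $zw$ which form blocks of size one. This factorization is unique.

Since $zw$ has $k$ odd blocks, we have $\deg z\le k$ and $\deg u\le a$. If $\deg u=a$, then $w=1$ and $\deg z=k$, and we call $f$ \textit{principal}. These are exactly the $f\in E_{n,k}(H)$ of the special shape in the theorem.

Fix dyadic ranges $\rH(u)\asymp U$, $\rH(z)\asymp Z$ and $\rH(w)\asymp W$. By \eqref{eq:gelfond}, we have $U^2ZW\ll H$. The leading coefficients of $u$ and $z$ divide $n$. We choose $u$ and $z$ first, and then apply Lemma~\ref{lem:main} with $y=u^2z$. The number of $f$ in these ranges, for a given degree of $u$, is therefore
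\begin{equation}\label{eq:dyadic}
\ll U^{\deg u}Z^kW^{R-2}.
\end{equation}

Put $\rho=\max\{a/2,k\}$, and note that $\rho\ge R-1/4$. Summing \eqref{eq:dyadic} over $U$ and $Z$ gives $O((H/W)^\rho W^{R-2})$, with an extra factor $\log H$ if $a/2=k$, that is, if $5k=n-1$. The sum over $W$ converges. This proves the upper bounds for $5k\ge n-1$.

For the lower bounds, take $u\equiv x^a$ and $z\equiv nx^k\pmod L$, with leading coefficients $1$ and $n$. Then $\int u^2z$ is monic with integer coefficients. If also $\Theta(u,z)\ne0$, then it is indecomposable with $k(f)=k$, by Lemma~\ref{lem:generic}. Distinct pairs give distinct $f$.

If $5k>n-1$, we fix one such $u$ with $\Theta(u,\cdot)\not\equiv0$, and obtain $\gg H^k$ choices of $z$. If $5k=n-1$, then each dyadic range of $U$ between a large constant and $H^{1/4}$ gives $\gg U^a(H/U^2)^k=H^k$ pairs. There are $\gg\log H$ such ranges.

Now let $5k<n-1$. Then $k\le(a-1)/2$ and $R-2<(a-1)/2$. Summing \eqref{eq:dyadic} with $\deg u\le a-1$, we see that the number of non-principal $f$ is
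$$
O\big(H^{\frac{a-1}2}\log H\big),
$$
which is the error term in \eqref{eq:monic}.

It remains to count the principal $f$. Fix a squarefree $z$ of degree $k$ with $\rH(z)\ll H$, and put $U=(H/\rH(z))^{1/2}\gg1$. The leading coefficient $u_a$ of $u$ is determined by $z$ and satisfies $u_a^2\mid n$. Write $u=u_ax^a+v$ with $\deg v<a$. The conditions that $u$ is primitive and that $\int u^2z\in\Z[x]$ depend only on $v$ modulo $L$.

The set
$$
\Omega_z=\big\{v\in\R^a:\ \rH\big(\textstyle\int v^2z\big)\le1\big\}
$$
is semialgebraic, and by \eqref{eq:gelfond} it has diameter $O(\rH(z)^{-1/2})$. For $\rH(v)\ll U$ we have
$$
\rH\big(\textstyle\int u^2z\big)=\rH\big(\textstyle\int v^2z\big)+O(H/U).
$$
So the region $\rH(\int u^2z)\le H$ lies between two dilates of $\Omega_z$, with factors $\sqrt H(1+O(1/U))$. By Davenport's lemma \cite{Davenport}, each residue class modulo $L$ has
$$
L^{-a}\operatorname{vol}(\Omega_z)H^{\frac a2}+O(U^{a-1})
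$$
points in this region.

Finally, the conditions that $f$ is indecomposable and $k(f)=k$ define a constructible set of $v$. Either this set or its complement lies in a hypersurface of degree $O(1)$, which contains $O(U^{a-1})$ of our points.

Hence the number of principal $f$ with this $z$ is
$$
\kappa_zH^{\frac a2}+O\big((H/\rH(z))^{\frac{a-1}2}\big),\qquad 0\le\kappa_z\ll\rH(z)^{-\frac a2},
$$
where $\kappa_z$ does not depend on $H$. There are $O(Z^k)$ polynomials $z$ of height at most $Z$, and $k\le(a-1)/2$. So $\kappa_{n,k}=\sum_z\kappa_z$ converges. The tail of the series contributes $O(H^k)$, and the error terms add up to $O(H^{(a-1)/2}\log H)$.

We have $\kappa_z>0$ whenever $z\equiv nx^k\pmod L$ has leading coefficient $n$ and $\Theta(\cdot,z)\not\equiv0$. Thus $\kappa_{n,k}>0$, and \eqref{eq:monic} follows. \qed

\subsection{Proofs of Theorems \ref{thm:alt} and \ref{thm:vdw}}

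Let $n$ be odd. By \eqref{eq:k0} and Lemma~\ref{lem:muller}, each of the sets $\cA_n(H)$ and $\cN_n(H)\setminus D_n(H)$ differs from $E_{n,0}(H)$ by $O(H^3)$ elements. So both asymptotic formulas follow from Theorem~\ref{thm:monic} with $k=0$. If $n$ is even, the same two facts show that every indecomposable $f$ has $G_f=S_n$.

For the last assertion of Theorem~\ref{thm:vdw}, note that $D_n(H)$ is empty for prime $n$. For composite $n$, the exponent $n/\ell-1$ is greater than $(n-1)/4$ if $\ell\le3$, and smaller if $\ell\ge5$. \qed

\section{Proofs for the non-monic case}\label{sec:nonmonic}

\subsection{Proof of Theorem \ref{thm:nonmonic}}

We use the factorization \eqref{eq:factor} again. The leading coefficients of $u$ and $z$ are now free, so \eqref{eq:dyadic} is replaced by
$$
\ll U^{\deg u+1}Z^{k+1}W^{R-2}.
$$
The two competing exponents are $(a+1)/2$ and $k+1$, and they are equal when $5k=n-3$. Summing as before gives the upper bounds for $5k\ge n-3$.

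For the lower bounds, take $u$ primitive and $z\equiv0\pmod L$ with $\Theta(u,z)\ne0$. If $5k>n-3$, we fix $u$. If $5k=n-3$, we sum over dyadic ranges of $U$ as before.

Let $5k<n-3$, so that $k+1\le a/2$. The non-principal $f$ contribute $O(H^{a/2}\log H)$. To count the principal $f$, fix a squarefree $z$ of degree $k$. We must count the primitive $u$, in certain classes modulo $L$, which lie in the dilate by $\sqrt H$ of the set
$$
\big\{u\in\R^{a+1}:\ u_a>0,\ \rH\big(\textstyle\int u^2z\big)\le1\big\}.
$$
We use Davenport's lemma and M\"obius inversion, noting that $a\ge2$, and treat the constructible conditions as in the monic case. The result is
\begin{equation}\label{eq:fixedz}
\kappa_z^*H^{\frac{a+1}2}+O\big((H/\rH(z))^{\frac a2}\big),\qquad0\le\kappa_z^*\ll\rH(z)^{-\frac{a+1}2}.
\end{equation}
Here $\kappa_z^*>0$ if $z\equiv0\pmod L$ and $\Theta(\cdot,z)\not\equiv0$.

There are $O(Z^{k+1})$ polynomials $z$ of height at most $Z$. Summing \eqref{eq:fixedz} over $z$ gives \eqref{eq:nonmonic}, with $\kappa^*_{n,k}=\sum_z\kappa_z^*$. The statement on $\cA_n^*(H)$ follows from \eqref{eq:k0} and Lemma~\ref{lem:muller}. \qed

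\subsection{Proof of Theorem \ref{thm:shifts}}

Write the discriminant of $f(x)-t$ as $Q(t)V(t)^2$, where $Q,V\in\Q[t]$ and $Q$ is squarefree. Then $\deg Q=k(f)$.

Let $f\in\cS_n^*(H)$. Since $A_n$ is primitive, $f$ is indecomposable. Moreover, $Q(t)$ is a square for infinitely many $t\in\Q$, so $k(f)\le4$ by Faltings' theorem \cite{Faltings}.

Conversely, suppose that $G_f\supseteq A_n$. Suppose also that either $Q$ is a constant which is a square in $\Q$, or $k(f)\in\{1,2\}$ and the curve $Y^2=Q(t)$ has a rational point. Then $\Q(t,\sqrt Q)$ is a rational function field over $\Q$, and $f(x)-t$ has Galois group $A_n$ over it. By Hilbert's irreducibility theorem, $f(x)-t$ has Galois group $A_n$ over $\Q$ for infinitely many $t\in\Q$.

If $n$ is even, then $\cS_n^*(H)$ is contained in $E^*_{n,1}(H)\cup E^*_{n,3}(H)$ and contains $E^*_{n,1}(H)$. So the result follows from Theorem~\ref{thm:nonmonic}.

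If $n$ is odd, then the leading coefficient of $Q$ is $(-1)^{(n-1)/2}n$ times a square. It is thus a square if and only if $n$ is a square. In that case $\cS_n^*(H)$ contains $\cA_n^*(H)$, and Theorem~\ref{thm:nonmonic} shows that it has only $O(H^{(n-1)/4})$ other elements.

If $n$ is odd and not a square, then $k(f)\in\{2,4\}$ for every $f\in\cS_n^*(H)$, which gives the upper bound. For the lower bound, choose integers $r\ne r'$ such that $z=L(x-r)(x-r')$ satisfies $\Theta(\cdot,z)\not\equiv0$. By \eqref{eq:fixedz}, this $z$ gives $\gg H^{(n-1)/4}$ principal $f\in E^*_{n,2}(H)$. For each of them, $Q$ has the rational root $f(r)$. By Lemma~\ref{lem:muller}, all but $O(H^3)$ of them therefore lie in $\cS_n^*(H)$. \qed

\end{document}
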